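\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\tX}{\widetilde X}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Semenov's question and the pseudo-Daugavet property]
{Semenov's question and the pseudo-Daugavet property for narrow operators
in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~M.~Semenov asked whether, in a separable rearrangement-invariant space
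other than $L_2$, the norms of projections onto proper rich subspaces stay
away from $1$. Popov and Randrianantoanina proved this for the Lorentz spaces
$L_{w,p}[0,1]$ with $p>2$. We settle the question for all Lorentz spaces. If
$1\le p<\infty$, then for every weight and every narrow operator $T$ we have
$\|I+T\|\ge 1+2^{-16}(1-2/p)^2\|T\|$. If $p>2$, the best bound for
projections that holds for all weights is Franchetti's constant for $L_p$.
If $p=2$, the answer is positive exactly when the weight is regular. Hence
the answer to Semenov's question is negative in general, even for spaces not
isomorphic to a Hilbert space. We also characterize the separable
rearrangement-invariant spaces all of whose rich subspaces have the
pseudo-Daugavet property, and we settle the question for Orlicz spaces.
\end{abstract}
\maketitle

\section{Introduction}

This paper answers a question of E.~M.~Semenov recorded in \cite{PR02}. For
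a separable rearrangement-invariant (r.i.) space $X$ on $[0,1]$, let $k_X$ be
the infimum of the norms of projections from $X$ onto proper rich subspaces.
Does $X\ne L_2$ imply that
\begin{equation}\label{S}
k_X>1\,?
\end{equation}

Rich subspaces, and the closely related narrow operators, are due to Plichko
and Popov \cite{PP90}; see Definition~\ref{narrow} below and the monograph
\cite{PR13}. Subspaces of finite codimension are rich, compact operators are
narrow, and a projection $P$ has rich range precisely when $I-P$ is narrow.

The question has its roots in the geometry of $L_p$, $1\le p<\infty$,
$p\ne2$. Benyamini and Lin \cite{BL85} showed that nonzero compact operators
on these spaces satisfy
\begin{equation}\label{PD}
\|I+T\|\ge 1+\varphi(\|T\|)
\end{equation}
with a strictly positive function $\varphi$, and Plichko and Popov
\cite{PP90} extended this to narrow operators. A Banach space in which
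\eqref{PD} holds for all nonzero compact operators is said to have the
{\it pseudo-Daugavet property} \cite{O}. Among separable real r.i.\ spaces
on $[0,1]$, the extreme case $\varphi(t)=t$ occurs only for $L_1$
\cite{KMMW}; see \cite{HNSX} for recent extensions. Related estimates for the
numerical radius of narrow operators on $L_p$ are in \cite{MMP}.

Popov \cite{P87} established \eqref{S} for $L_p$, $p\neq2$, and Franchetti
computed the constant. For a set $B$ of positive Lebesgue measure $\mu(B)$,
write
$$
A_Bx=\Big(\frac1{\mu(B)}\int_Bx\,d\mu\Big)\chi_B,\qquad A=A_{[0,1]}.
$$

\begin{theorem}[\cite{F90,F92}]\label{Fr}
For $1\le p<\infty$ we have $k_{L_p}=\|I-A\|_{L_p}=C_p$, where $C_1=2$ and,
for $p>1$,
\begin{equation}\label{Cp}
C_p=\max_{0<\al<1}\big(\al^{p-1}+(1-\al)^{p-1}\big)^{\frac1p}
\big(\al^{\frac1{p-1}}+(1-\al)^{\frac1{p-1}}\big)^{1-\frac1p}.
\end{equation}
Here $C_2=1$, and $C_p>1$ for $p\ne2$.
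\end{theorem}

Shargorodsky and Sharia \cite{SS1,SS2} extended this estimate from
projections to narrow operators on $L_p$; their papers also cover complex
scalars. According to \cite{PR02}, Semenov suggested that $k_X=\|I-A\|_X$ in
every r.i.\ space.

Outside the scale $L_p$, the closest results known to us are the next two.
The first builds on work of Kalton and Randrianantoanina \cite{KR}; see also
Franchetti and Semenov \cite{FS95}.

\begin{theorem}[Randrianantoanina \cite{R95}]\label{R}
If a separable real r.i.\ space on $[0,1]$ is not isometric to $L_2$, then
none of its proper subspaces of finite codimension is $1$-complemented.
\end{theorem}

\begin{theorem}[Popov and Randrianantoanina \cite{PR02}]\label{PR}
For each $p>2$ there is $\varrho_p>1$ such that $k_X\ge\varrho_p$ for every
Lorentz space $X=L_{w,p}$.
\end{theorem}

Our main result, Theorem~\ref{main}, improves Theorem~\ref{PR} in three ways.
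\begin{itemize}
\item It decides \eqref{S} for every Lorentz space. The inequality holds for
all weights when $1\le p<2$. For $p=2$ it holds if and only if the weight is
regular.
\item Whenever \eqref{S} holds, it gives \eqref{PD} for all narrow operators,
with a linear function $\varphi$.
\item For $p>2$ it replaces $\varrho_p$ by the best possible constant, $C_p$.
\end{itemize}
It follows that the answer to Semenov's question is negative, and that the
formula $k_X=\|I-A\|_X$ can fail even when $k_X>1$
(Corollary~\ref{counter}). We do not determine the exact value of $k_X$ for
$p<2$ or for regular weights.

The last section deals with arbitrary separable r.i.\ spaces. We find a
condition on the norm which is necessary and sufficient for all rich
subspaces to have the pseudo-Daugavet property (Theorem~\ref{general}). It
holds whenever $2$ lies outside the interval between the Boyd indices, and
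for every r.i.\ renorming of $L_{w,p}$ with $p\ne2$. We also extend
Theorem~\ref{R} to all narrow operators and decide \eqref{S} for Orlicz
spaces. All our results hold for real and for complex scalars.

\section{Preliminaries}

Throughout, $X$ is a separable r.i.\ space on $[0,1]$ in the sense of
\cite{LT2}, with $\|\chi_{[0,1]}\|=1$. Subspaces are closed. We use the
following standard facts \cite{BS,LT2}: dyadic step functions are dense in
$X$, conditional expectations are contractions on $X$, and every functional
on $X$ is given by an integrable function.

Let $\tX$ be the copy of $X$ on the square $[0,1]^2$, normed by
$\|f\|=\|f^*\|_X$, where $f^*$ is the non-increasing rearrangement of $|f|$.
We identify $X$ with the functions in $\tX$ that depend only on the first
variable, and we write
$$
(x\otimes\xi)(t,s)=x(t)\xi(s),\qquad (Ef)(t)=\int_0^1f(t,s)\,ds .
$$
A function $g$ is {\it norming} for $F\in\tX$ if $\iint gF=\|F\|$ and
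$\iint|gf|\le\|f\|$ for all $f\in\tX$. Every $F\ge0$ has a nonnegative
norming function. We put $\sgn\zeta=\zeta/|\zeta|$ and $\sgn0=1$.

A {\it weight} is a non-increasing function $w:(0,1)\to(0,\infty)$ with
$\int_0^1w=1$. Put $W(t)=\int_0^tw$. For $1\le p<\infty$, the
{\it Lorentz space} $L_{w,p}$ is the separable r.i.\ space with
\begin{equation}\label{lor}
\|f\|_{w,p}^p=\int_0^1(f^*)^pw\,d\mu
=\int_0^\infty W\big(\mu(|f|>\la)\big)\,p\la^{p-1}\,d\la .
\end{equation}
Since $W$ is concave, the number
$$
\rho(w)=\inf_{0<t\le1}\frac{2W(t/2)}{W(t)}-1
$$
belongs to $[0,1]$. We call $w$ {\it regular} if $\rho(w)>0$. The weights
$\gamma t^{\gamma-1}$, $0<\gamma<1$, are regular. Bounded weights and the
weight $\frac12\log(e/t)$ are not.

If $\kappa$ is a measure-preserving map from the interval or the square to
$[0,1]$ and $\om=w\circ\kappa$, then the Hardy--Littlewood inequality gives
\begin{equation}\label{HL}
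\|f\|_{L_p(\om)}\le\|f\|_{w,p}.
\end{equation}
Equality holds if $|f|=f^*\circ\kappa$ a.e., in which case we say that
$\kappa$ {\it orders} $f$. By Ryff's theorem, every $f$ is ordered by some
$\kappa$ \cite[Chapter~2, \S7]{BS}. If $\kappa$ orders a nonzero $F\ge0$,
then \eqref{HL} and H\"older's inequality show that
\begin{equation}\label{norming}
g=\|F\|_{w,p}^{1-p}\,F^{p-1}\om
\end{equation}
is norming for $F$. (For $p=1$ read $g=\om$.)

\begin{lem}\label{order}
Let $R>1$, and let $y$ be a measurable function on $[0,1]$ with values in
$\{0\}\cup\{R^k:k\in\mathbb Z\}$. Then the map
$$
\kappa(t,s)=\mu(y>y(t))+s\,\mu(y=y(t))
$$
is measure-preserving, and it orders $y\otimes\xi$ for every positive
non-increasing $\xi$ with $\sup\xi\le R\inf\xi$.
\end{lem}

\begin{proof}
The map $\kappa$ sends the sets $\{y=c\}\times[0,1]$, preserving measure,
onto non-overlapping intervals of total length $1$. Larger values of $c$
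correspond to intervals further to the left. Since $\xi$ is non-increasing
and $R^{k+1}\inf\xi\ge R^k\sup\xi$, the function $y\otimes\xi$ is a.e.\ a
non-increasing function of $\kappa$.
\end{proof}

We allow narrow operators to be defined on subspaces, in the spirit of
Kadets and Popov \cite{KP96}. A {\it sign on $B$} is a function $r$ with
$r^2=\chi_B$ and $\int r\,d\mu=0$.

\begin{defn}\label{narrow}
Let $Z$ be a subspace of $X$. An operator $T:Z\to X$ is {\it narrow} if for
every measurable $B$ and every $\e>0$ there are a sign $r$ on $B$ and
$y\in Z$ with $\|r-y\|+\|Ty\|<\e$. The subspace $Z$ is {\it rich} if the zero
operator on $Z$ is narrow.
\end{defn}

This is the usual notion of a rich subspace and, for $Z=X$, the usual notion
of a narrow operator. We write $I$ also for the inclusion of $Z$ in $X$.

An operator that vanishes on a rich subspace is clearly narrow. So is a
compact operator $T$ on a rich subspace $Z$. Indeed, by repeatedly halving
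$B$ we obtain a Rademacher sequence $(r_n)$ on $B$ and $y_n\in Z$ with
$\|r_n-y_n\|\to0$. Then $y_n\to0$ weakly, so $\|Ty_n\|\to0$.

Note also that the pseudo-Daugavet property implies
\begin{equation}\label{PDproj}
\|I-Q\|\ge1+\varphi(1)\quad\text{for every rank-one projection }Q.
\end{equation}
To see this, apply \eqref{PD} to $-Q/\|Q\|$ and use the convexity of
$\la\mapsto\|I-\la Q\|$.

Narrowness will be used only through the following lemma. Its proof is the
Haar system construction familiar from \cite{PP90,F92}.

\begin{lem}\label{transfer}
Let $T:Z\to X$ be narrow. If $z\in Z$, $h\in\tX$ and $Eh=0$, then
$$
\|z+Tz+h\|\le\|I+T\|\,\|z+h\|.
$$
\end{lem}

\begin{proof}
The operator $I-E$ preserves dyadic step functions, so by density we may
assume that $h$ is one. Fix $\e>0$ and simple functions $z',u'\in X$ with
$\|z-z'\|<\e$ and $\|Tz-u'\|<\e$. Choose a finite partition $(B_k)$ of
$[0,1]$ such that $z'$ and $u'$ are constant on each $B_k$ and
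$$
h(t,s)=\sum_Jc_{k,J}h_J(s)\qquad(t\in B_k).
$$
Here $h_J$ is the $L_\infty$-normalized Haar function of the dyadic interval
$J$. The sum is finite, and there is no constant term because $Eh=0$.

Put $B_{k,[0,1)}=B_k$. Given $B_{k,J}$, choose a sign $r_{k,J}$ on it and
$y_{k,J}\in Z$ as in Definition~\ref{narrow}, and assign the sets
$\{r_{k,J}=1\}$ and $\{r_{k,J}=-1\}$ to the left and right halves of $J$. If
the errors are small enough, then $h'=\sum c_{k,J}r_{k,J}$ and
$y=\sum c_{k,J}y_{k,J}$ satisfy $\|h'-y\|+\|Ty\|<\e$.

Since $\mu(B_{k,J})=\mu(B_k)\mu(J)$, the triples $(z',u',h')$ and $(z',u',h)$
have the same joint distribution. Hence
\begin{gather*}
\|z+Tz+h\|\le\|z'+u'+h'\|+2\e\le\|(I+T)(z+y)\|+5\e,\\
\|z+y\|\le\|z'+h'\|+2\e\le\|z+h\|+3\e .
\end{gather*}
Letting $\e\to0$ proves the lemma.
\end{proof}

Finally, we measure how far the norm is from the $L_2$-norm under
perturbations dominated by a given function.

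\begin{defn}\label{nu}
Let $x\in X$. A pair $G_0,G_1$ of nonnegative functions in the unit ball of
$\tX$ is {\it admissible for $x$} if
$$
|G_1-G_0|\le|x|\qquad\text{and}\qquad E(G_0^2)=E(G_1^2)<\infty
\quad\text{a.e.}
$$
Let $\nu(x)$ be the supremum of $\big|\|G_1\|-\|G_0\|\big|$ over these pairs,
and let $\nu_X=\inf_{\|x\|=1}\nu(x)$.
\end{defn}

\section{Main result}

\begin{theorem}\label{main}
Let $X=L_{w,p}$, where $1\le p<\infty$ and $w$ is any weight.
\begin{itemize}
\item[(i)] Every narrow operator $T$ from $X$, or from a subspace of $X$,
into $X$ satisfies
$$
\|I+T\|\ge1+c\|T\|,\qquad\text{where}\quad
c=\begin{cases}2^{-16}(1-2/p)^2&\text{if }p\ne2,\\
2^{-16}\rho(w)^3&\text{if }p=2.\end{cases}
$$
In particular, $k_X\ge1+c$.
\item[(ii)] If $p>2$, then $k_X\ge C_p$.
\item[(iii)] If $w$ is not regular, then $k_X\le\inf_B\|I-A_B\|\le C_p$.
\end{itemize}
Consequently, each of \eqref{S} and the pseudo-Daugavet property holds in
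$L_{w,p}$ if and only if $p\ne2$ or $w$ is regular.
\end{theorem}

The proof rests on five propositions, of which only the first involves a
narrow operator. Call $(F,g,\vt)$ a {\it test triple} if $F\in\tX$ is
nonnegative and nonzero, $g\ge0$ is norming for $F$, and $\vt$ is a real
measurable function on the square with
$$
|\vt|\le1,\qquad E(\vt F)=0 .
$$
Given a test triple and a unit vector $x\ge0$ in $X$, we always write
\begin{equation}\label{am}
a=\iint\vt gx,\qquad m=\iint gx .
\end{equation}
Thus $|a|\le m\le1$. In $L_2$ the function $g$ is a multiple of $F$, so $a=0$.

\begin{prop}\label{key}
Let $X$ be a separable r.i.\ space and $T:Z\to X$ a narrow operator. Let
$z\in Z$, $Tz\ne0$ and $x=|Tz|/\|Tz\|$. If a test triple satisfies $a\ne0$
and $F\ge\sigma|z|$, where $\sigma>0$, then
$$
\|I+T\|\ge1+\frac{\sigma a^2}{8m\|F\|}\,\|Tz\|.
$$
\end{prop}

\begin{prop}\label{path}
Let $x\ge0$ and $z$ be unit vectors in a separable r.i.\ space, and let
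$0<\de<\nu(x)$. Then there is a test triple with
$$
F\ge\tfrac13\de|z|,\qquad\|F\|\le2,\qquad a\ge\tfrac25\de .
$$
\end{prop}

\begin{prop}\label{two}
Let $x\ge0$ and $z$ be unit vectors in $L_{w,p}$, $p\ne2$. Then there is a
test triple with
$$
F\ge\tfrac18|z|,\qquad m\ge\tfrac18\|F\|,\qquad
|a|\ge\tfrac1{10}|1-2/p|\,m .
$$
\end{prop}

\begin{prop}\label{tensor}
For $p>2$ there are a two-valued function $\xi$ with $\int\xi\,d\mu=0$ and a
number $\tau>0$ such that, for all weights $w$ and all $x\in L_{w,p}$,
$$
\|x\otimes\xi\|_{w,p}\ge C_p\|x\otimes(\xi-\tau)\|_{w,p}.
$$
\end{prop}

\begin{prop}\label{upper}
Suppose that $0<t\le1$, $0<\tau\le1/4$ and $2W(t/2)\le(1+\tau^2)W(t)$. If
$\mu(B)=\tau t$, then in $L_{w,p}$, $1\le p<\infty$,
$$
\|I-A_B\|\le C_p+25\tau^{1/p}.
$$
\end{prop}

We first deduce the theorem and then prove the three propositions about
Lorentz spaces. Propositions~\ref{key} and \ref{path} are proved in
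Section~\ref{proofs}.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) We may assume that $T\ne0$. Let $z$ be a unit vector with $Tz\ne0$, and
put $x=|Tz|/\|Tz\|$. If $p\ne2$, then Propositions~\ref{key} and \ref{two}
give
$$
\|I+T\|\ge1+\frac1{64}\Big(\frac am\Big)^2\frac m{\|F\|}\|Tz\|
\ge1+\frac{(1-2/p)^2}{51200}\|Tz\| .
$$
In every separable r.i.\ space, Propositions~\ref{key} and \ref{path} and the
bound $m\le1$ give
\begin{equation}\label{cube}
\|I+T\|\ge1+\frac1{300}\,\nu\Big(\frac{Tz}{\|Tz\|}\Big)^3\|Tz\| .
\end{equation}
(If $\nu$ vanishes here, apply Lemma~\ref{transfer} to the zero vector to get
$\|I+T\|\ge1$.)

Now let $p=2$. The pair $G_0=x/\sqrt2$, $G_1=x\otimes\chi_{[0,1/2]}$ is
admissible for $x$, and \eqref{lor} shows that
$\|G_1\|^2\ge(1+\rho(w))/2$. Therefore
$$
\nu(x)\ge\frac{\sqrt{1+\rho(w)}-1}{\sqrt2}\ge\frac{\rho(w)}4,
$$
and \eqref{cube} gives $\|I+T\|\ge1+\rho(w)^3\|Tz\|/19200$. In both cases it
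remains to take the supremum over $z$.

If $P$ is a projection onto a proper rich subspace, then $T=P-I$ is narrow
and $\|T\|\ge1$. Hence $\|P\|\ge1+c$.

(ii) Let $P$ be such a projection and let $0\ne x\in\ker P$. Take $\xi$ and
$\tau$ from Proposition~\ref{tensor}. Lemma~\ref{transfer}, with $T=P-I$,
$z=-\tau x$ and $h=x\otimes\xi$, gives
$$
\|x\otimes\xi\|\le\|P\|\,\|x\otimes(\xi-\tau)\| .
$$
Thus $\|P\|\ge C_p$.

(iii) If $\rho(w)=0$, then Proposition~\ref{upper} applies with arbitrarily
small $\tau$. Each $I-A_B$ is a projection onto a hyperplane, which is rich.

The last assertion follows from (i), (iii), \eqref{PDproj} and $C_2=1$.
\end{proof}

\begin{rem}
The factor $(1-2/p)^2$ in (i) is optimal, up to an absolute constant, among
bounds independent of the weight. Indeed, $w=1$ and $T=-A$ force
$c\le C_p-1\le1$. The logarithm of the expression maximized in \eqref{Cp} is
an even function of $1-2/p$ that vanishes at $0$. Its second derivative is
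bounded uniformly in $\al$ for $3/2\le p\le3$. Hence
$C_p-1=O((1-2/p)^2)$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{two}]
As in \cite{PR02}, we first adjust the values of a function so that later
changes do not disturb their order. Let $y$ be obtained by rounding the
nonzero values of $\max(x,|z|/8)$ up to integer powers of $2$. Then
\begin{equation}\label{round}
\max(x,|z|/8)\le y\le2(x+|z|/8).
\end{equation}
Let $\kappa$ be the map of Lemma~\ref{order} for $R=2$, and let
$\om=w\circ\kappa$. With $J=[0,\frac13)$ and $J'=[\frac13,1]$, define the
following functions of $s$:
\begin{align*}
\xi_1&=\chi_J+\chi_{J'},&\vt_1&=\chi_J-\tfrac12\chi_{J'},\\
\xi_2&=2\chi_J+\chi_{J'},&\vt_2&=\chi_J-\chi_{J'}.
\end{align*}
The same map $\kappa$ orders both functions $F_j=y\otimes\xi_j$. Let $g_j$ be
the norming function \eqref{norming} of $F_j$. Since $\int\vt_j\xi_j\,ds=0$,
both $(F_j,g_j,\vt_j)$ are test triples. Denote their numbers \eqref{am} by
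$a_j,m_j$. We show that at least one of the two triples has the required
properties.

By \eqref{round} we have $F_j\ge|z|/8$, $\|F_j\|\ge1$ and
$$
\|F_j\|=\iint g_jF_j\le4\iint g_j\big(x+|z|/8\big)
\le4m_j+\tfrac12\|F_j\| .
$$
So $m_j\ge\|F_j\|/8$ for $j=1,2$.

The function
$$
v(s)=\int_0^1x(t)y(t)^{p-1}\om(t,s)\,dt
$$
is integrable and positive on $(0,1)$. It is non-increasing, because $\kappa$
is non-decreasing in $s$. Let $r\ge1$ be the ratio of its average over $J$ to
its average over $J'$. Since
$a_j/m_j=\int\vt_j\xi_j^{p-1}v\big/\int\xi_j^{p-1}v$, we obtain
$$
\frac{a_1}{m_1}=\frac{r-1}{r+2},\qquad
\frac{a_2}{m_2}=\frac{2^{p-2}r-1}{2^{p-2}r+1}.
$$

We now use the inequality $2^u\ge1+2u/3$ for $u\ge0$. If $p>2$, it gives
$$
\frac{a_2}{m_2}\ge\frac{2^{p-2}-1}{2^{p-2}+1}\ge\frac{p-2}{p+1}
\ge\frac{p-2}{10p}.
$$
If $p<2$, put $q=2^{1-p/2}\ge1+(2-p)/3$. When $r\ge q$ we have
$a_1/m_1\ge(q-1)/(q+2)$. When $r<q$ we have $2^{p-2}r<1/q$, so
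$|a_2|/m_2\ge(q-1)/(q+1)$. In either case
$$
\max_{j=1,2}\frac{|a_j|}{m_j}\ge\frac{q-1}{q+2}\ge\frac{2-p}{11-p}
\ge\frac{2-p}{10p},
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tensor}]
We use the two-valued extremal functions for $L_p$, in the form given by
M\'ori \cite{M09}; see also \cite{SS1}. The expression in \eqref{Cp} is
symmetric about $\al=1/2$, equals $1$ there, and tends to $1$ as $\al\to0$.
So its maximum is attained at some $\al\in(0,1/2)$. Put
$$
b=\frac{\al^{\frac1{p-1}}}{\al^{\frac1{p-1}}+(1-\al)^{\frac1{p-1}}},\qquad
\xi=\chi_{[0,\al)}-\al,\qquad\eta=\chi_{[0,\al)}-b .
$$
Since $p>2$, we have $\al<b<1/2$. Thus $\eta=\xi-\tau$ with $\tau=b-\al>0$.
Moreover,
\begin{align*}
\|\xi\|_p^p&=\al(1-\al)\big(\al^{p-1}+(1-\al)^{p-1}\big),\\
\|\eta\|_p^p&=\al(1-\al)
\big(\al^{\frac1{p-1}}+(1-\al)^{\frac1{p-1}}\big)^{1-p}.
\end{align*}
Hence $d=|\xi|^p-C_p^p|\eta|^p$ has integral zero. On $[\al,1]$ it equals
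$\al^p-C_p^pb^p<0$. Therefore
\begin{equation}\label{d}
d=\gamma\Big(\frac{\chi_{[0,\al)}}\al-\frac{\chi_{[\al,1]}}{1-\al}\Big)
\quad\text{for some }\gamma>0 .
\end{equation}

Let $\kappa$ order $x\otimes\eta$, and let $\om=w\circ\kappa$. If $x(t)\ne0$
and $s<\al<s'$, then $|x(t)\eta(s)|>|x(t)\eta(s')|$, because $b<1/2$. Apart
from a null set, this forces $\om(t,s)\ge\om(t,s')$. By \eqref{d} we get
$\iint|x(t)|^pd(s)\om(t,s)\,ds\,dt\ge0$. Together with \eqref{HL} this gives
$$
\|x\otimes\xi\|_{w,p}^p\ge\iint|x\otimes\xi|^p\om
\ge C_p^p\iint|x\otimes\eta|^p\om=C_p^p\|x\otimes\eta\|_{w,p}^p,
$$
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Put $\beta=w(t/2)$. Since $W(t)-W(t/2)\le\beta t/2$, we have
\begin{equation}\label{excess}
\int_0^1(w-\beta)_+\,d\mu=W(t/2)-\beta t/2\le2W(t/2)-W(t)\le\tau^2W(t).
\end{equation}
Using also $\beta t\le2W(t)$ and the concavity of $W$, we get
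\begin{equation}\label{Wtau}
\tau W(t)\le W(\tau t)\le\beta\tau t+\tau^2W(t)\le3\tau W(t).
\end{equation}

Let $\|f\|=1$, and write $A_Bf=b\chi_B$ and $h=f-b\chi_B$. As $A_B$ is a
contraction, $|b|^pW(\tau t)\le1$ and $\|h\|\le2$. Put
$$
\la=2W(t/4)^{-1/p},\qquad H=|h|+\la\chi_B .
$$
By \eqref{Wtau} and the inequality $W(t/4)\ge W(t)/4$,
\begin{equation}\label{lift}
\|\la\chi_B\|\le2(12\tau)^{1/p}\le24\tau^{1/p}.
\end{equation}
From $\la^pW(\mu(|h|\ge\la))\le\|h\|^p\le2^p$ we get
$\mu(|h|\ge\la)\le t/4$. So the set $\{H\ge\la\}$ contains $B$ and has
measure at most $t/2$. Let $\kappa$ order $H$, and let $\om=w\circ\kappa$.
Then $\kappa\le t/2$ a.e.\ on $B$, and hence $\om'=\om-\beta\chi_B\ge0$.

By \eqref{excess} and \eqref{Wtau} we have
$\int_B|b|^p\om'\,d\mu\le\tau^2W(t)/W(\tau t)\le\tau$. This estimate, and
Theorem~\ref{Fr} applied in $L_p(B)$, give
$$
\|h\|_{L_p(\om')}\le\|f\|_{L_p(\om')}+\tau^{1/p},\qquad
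\|h\|_{L_p(\beta\chi_B)}\le C_p\|f\|_{L_p(\beta\chi_B)} .
$$
By the triangle inequality in $\ell_p^2$ and by \eqref{HL},
$$
\|h\|_{L_p(\om)}\le C_p\|f\|_{L_p(\om)}+\tau^{1/p}\le C_p+\tau^{1/p}.
$$
Finally, \eqref{HL} and \eqref{lift} yield
$\|h\|\le\|H\|=\|H\|_{L_p(\om)}\le C_p+25\tau^{1/p}$.
\end{proof}

\begin{cor}\label{counter}
\begin{itemize}
\item[(1)] Let $w(t)=\frac12\log(e/t)$. Then $X=L_{w,2}$ is not isomorphic to
a Hilbert space, but $k_X=1$.
\item[(2)] Let $p>2$, and let $w$ be neither regular nor constant. Then
$X=L_{w,p}$ satisfies $1<k_X=C_p<\|I-A\|_X$.
\end{itemize}
\end{cor}

\begin{proof}
(1) Here $W(t)=t(1+\frac12\log(1/t))$, so $\rho(w)=0$ and $k_X=1$. Partition
$[0,1]$ into $n$ equal intervals $J_k$. Every sum $\sum\pm\chi_{J_k}$ has
norm $1$. If $X$ were isomorphic to a Hilbert space, the parallelogram law
would imply that $\sum\|\chi_{J_k}\|^2=nW(1/n)$ is bounded, which is false.

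(2) Theorem~\ref{main} gives $k_X=C_p$. In the proof of
Proposition~\ref{tensor} we have $\xi=(I-A)\eta$, and both $|\xi|$ and
$|\eta|$ are non-increasing. Hence
$\|\xi\|_{w,p}^p-C_p^p\|\eta\|_{w,p}^p=\int_0^1d(s)w(s)\,ds$. By \eqref{d}
this is positive, since $w$ is non-increasing and not constant.
\end{proof}

\section{Proofs of Propositions~\ref{key} and \ref{path}}\label{proofs}

We begin with a consequence of Lemma~\ref{transfer}. The idea of testing an
operator on all sign changes of a function and of its norming functional
comes from \cite{KR,R95}, where it is applied to projections of finite rank.

\begin{lem}\label{signs}
Let $T:Z\to X$ be narrow and $0\le F\in\tX$. Let $\theta$ be a measurable
function with $|\theta|\le1$ such that $z=E(\theta F)\in Z$. Then
$$
\|F+\bar\theta\,Tz\|\le\|I+T\|\,\|F\|.
$$
\end{lem}

\begin{proof}
Define a function $U$ on the cube by $U(t,s,r)=\sgn\theta(t,s)$ if
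$r\le(1+|\theta(t,s)|)/2$, and $U(t,s,r)=-\sgn\theta(t,s)$ otherwise. Then
$|U|=1$ and $\int U\,dr=\theta$. So $h=UF-z$ satisfies $\iint h\,ds\,dr=0$.

The $(s,r)$-square is isomorphic to $[0,1]$ as a measure space, so
Lemma~\ref{transfer} applies to $h$. Integration in $r$ is a contraction, and
therefore
$$
\|F+\bar\theta\,Tz\|\le\|F+\bar U\,Tz\|=\|UF+Tz\|\le\|I+T\|\,\|UF\| .
$$
Since $\|UF\|=\|F\|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Replacing $\vt$ by $-\vt$ if necessary, we assume that $a>0$. Put $u=Tz$,
$\eta=a/(4m)\le1/4$ and
$$
\theta=(1-\eta)\,\vt\sgn u+\eta\,\frac{\sigma z}F,
$$
with $0/0=0$. Then $|\theta|\le1$. Since $u$ depends only on $t$ and
$E(\vt F)=0$, we have $E(\theta F)=\eta\sigma z$. Moreover,
$$
\re\iint g\bar\theta u\ge\big((1-\eta)a-\eta m\big)\|u\|
\ge(a-2\eta m)\|u\|=\frac a2\|u\| .
$$
By Lemma~\ref{signs},
$$
\|I+T\|\,\|F\|\ge\re\iint g\,(F+\eta\sigma\bar\theta u)
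\ge\|F\|+\frac{\sigma a^2}{8m}\|u\| .
$$
Dividing by $\|F\|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{path}]
Choose a pair admissible for $x$ with $\|G_1\|-\|G_0\|>\de$. In particular,
$\de<1$. For $0\le\phi\le\pi/2$ put
$$
F_\phi=\Big(G_0^2\cos^2\phi+G_1^2\sin^2\phi+\frac{\de^2}9|z|^2\Big)^{1/2},
\qquad N(\phi)=\|F_\phi\| .
$$
Then $F_\phi\ge\de|z|/3$, $N(\phi)\le\sqrt2+1/3<2$, and
$$
N(\pi/2)-N(0)\ge\|G_1\|-\|G_0\|-\de/3>2\de/3 .
$$

For $0<\phi<\pi/2$, the pointwise derivative of $F_\phi$ in $\phi$ is
$$
D_\phi=\frac{(G_1^2-G_0^2)\sin\phi\cos\phi}{F_\phi},
$$
again with $0/0=0$. The Cauchy--Schwarz inequality gives
$(G_0+G_1)\sin\phi\cos\phi\le F_\phi$. Hence $|D_\phi|\le|G_1-G_0|\le x$, and
$N$ is Lipschitz. It follows that at some $\phi\in(0,\pi/2)$ the derivative
of $N$ exists and
$$
N'(\phi)\ge\frac{4\de}{3\pi}>\frac{2\de}5 .
$$

Let $F=F_\phi$, and let $g\ge0$ be norming for $F$. The function
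$\psi\mapsto N(\psi)-\iint gF_\psi$ is nonnegative and vanishes at $\phi$.
Since $gx$ is integrable, we may differentiate under the integral sign, and
we obtain $N'(\phi)=\iint gD_\phi$.

Put $\vt=D_\phi/x$ where $x>0$, and $\vt=0$ elsewhere. Then $|\vt|\le1$, and
$E(\vt F)=0$ because $E(G_1^2-G_0^2)=0$. Thus $(F,g,\vt)$ is a test triple
with $a=\iint gD_\phi>2\de/5$.
\end{proof}

\section{Remarks about other rearrangement-invariant spaces}

Inequality \eqref{cube} was derived for an arbitrary separable r.i.\ space.
Once rich subspaces are taken into account, it has a converse.

\begin{theorem}\label{general}
For a separable r.i.\ space $X$ on $[0,1]$ the following are equivalent.
\begin{itemize}
\item[(a)] $\nu_X>0$.
\item[(b)] There is $c>0$ such that $\|I+T\|\ge1+c\|T\|$ for every rich
subspace $Z\subseteq X$ and every narrow operator $T:Z\to X$.
\item[(c)] Every rich subspace $Z\subseteq X$ has the pseudo-Daugavet
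property.
\item[(d)] For every rich subspace $Z\subseteq X$, the norms of projections
from $Z$ onto its hyperplanes are bounded away from $1$.
\end{itemize}
One can take $c=\nu_X^3/300$ in {\rm(b)}. In particular,
$k_X\ge1+\nu_X^3/300$.
\end{theorem}

\begin{proof}
By \eqref{cube}, (a) implies (b). Since compact operators on rich subspaces
are narrow, (b) implies (c). By \eqref{PDproj}, (c) implies (d).

Suppose that $\nu_X=0$. We construct a rich subspace that violates (d). It
is enough to do so in $\tX$, because the square and the interval are
isomorphic measure spaces.

By its definition, $\nu(x)$ is monotone in $|x|$, is invariant under
translations modulo $1$, and satisfies $\nu(Kx)\le K\nu(x)$ for $K\ge1$.
Given $n\ge1$, take a unit vector $x$ with $\nu(x)\le4^{-n}$. Its restriction
to some dyadic interval of length $2^{-n}$ has norm at least $2^{-n}$. By
normalizing and translating this restriction, we get a unit vector $x_n$
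supported in $B_n=[2^{-n},2^{1-n})$ with $\nu(x_n)\le2^{-n}$. Let
$$
Z=\{f\in\tX:\ \chi_{B_n}Ef\in\operatorname{span}\{x_n\}
\text{ for all }n\}.
$$
Any measurable subset of the square carries a sign that belongs to $\ker E$:
cut each vertical section into a lower and an upper part of equal measure.
Since $Z\supseteq\ker E$, the subspace $Z$ is rich.

The formula $Q_nf=\chi_{B_n}Ef$ defines a rank-one projection on $Z$. The
functions $f\in Z$ with $f-Ef$ bounded are dense in $Z$. Take such a function
with $\|f\|=1/3$, and write $Q_nf=\la x_n$ and $h=f-\la x_n$. Then
$|\la|\le1/3$. Put
$$
G_0=|f|,\qquad G_1=\big(|h|^2+|\la x_n|^2\big)^{1/2}.
$$
Since $Eh=0$ on $B_n$ and $x_n=0$ off $B_n$, we have
$E(G_0^2)=E(G_1^2)<\infty$ a.e. Comparing the Euclidean lengths of
$(h+\la x_n,0)$ and $(h,\la x_n)$, we get
$|G_1-G_0|\le\sqrt2|\la x_n|\le|x_n|$ and $\|G_1\|\le(1+\sqrt2)/3<1$. So the
pair is admissible for $x_n$, and
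$$
\|h\|\le\|G_1\|\le\tfrac13+2^{-n}.
$$
Thus $\|I-Q_n\|\le1+3\cdot2^{-n}$, and (d) fails.
\end{proof}

We do not claim that \eqref{S} alone implies (a) for a general $X$. It does
so for Lorentz spaces, by Theorem~\ref{main}, and for Orlicz spaces, by
Theorem~\ref{orlicz} below.

Although the uniform bound \eqref{S} may fail, a strict inequality always
holds. This extends Theorem~\ref{R}.

\begin{cor}
Let $X$ be a separable r.i.\ space whose norm is not the $L_2$-norm. Then
$\|I+T\|>1$ for every nonzero narrow operator $T:Z\to X$. In particular, no
proper rich subspace of $X$ is $1$-complemented.
\end{cor}

\begin{proof}
By \eqref{cube}, it suffices to show that $\nu(x)>0$ for all $x\ne0$. Suppose
that $\nu(x)=0$, and choose a set $B$ of positive measure on which $|x|$ is
bounded away from $0$. Let $G_0,G_1$ be bounded nonnegative functions that
agree off $B\times[0,1]$ and satisfy $E(G_0^2)=E(G_1^2)$. A small multiple of
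this pair is admissible for $x$, so $\|G_0\|=\|G_1\|$.

For large $n$ choose $B'\subset B$ with $\mu(B')=2/n$. Partition the square
into sets $S_1,\dots,S_n$ of measure $1/n$, with $S_1=B'\times[0,\frac12)$
and $S_2=B'\times[\frac12,1]$. The symmetric norm
$N(c_1,\dots,c_n)=\|\sum c_k\chi_{S_k}\|$ then satisfies
$$
N(c_1,c_2,c_3,\dots,c_n)
=N\big(\sqrt{|c_1|^2+|c_2|^2},0,c_3,\dots,c_n\big).
$$
By symmetry and iteration, $N$ is a multiple of the Euclidean norm. Since
$N(1,\dots,1)=1$, the norms of $X$ and $L_2$ agree on dyadic step functions,
and hence everywhere. This is a contradiction.
\end{proof}

Condition (a) is easy to verify in concrete cases. Let $(D_sx)(t)=x(t/s)$,
where $x$ is extended by zero outside $[0,1]$. The Boyd indices
$p_X\le q_X$ are the limits of $\log s/\log\|D_s\|$ as $s\to\infty$ and
$s\to0$, respectively \cite[Section~2.b]{LT2}.

\begin{prop}\label{boyd}
A separable r.i.\ space $X$ satisfies $\nu_X>0$ in each of the following
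cases:
\begin{itemize}
\item[(1)] $p_X>2$ or $q_X<2$;
\item[(2)] the norm of $X$ is equivalent to $\|\cdot\|_{w,p}$, where
$1\le p<\infty$, $p\ne2$, and $w$ is positive and integrable, but not
necessarily monotone.
\end{itemize}
\end{prop}

\begin{proof}
(1) For a unit vector $x$, the pair $|x|/\sqrt n$,
$|x|\otimes\chi_{[0,1/n]}$ is admissible. Hence
$$
\nu(x)\ge\big|\|D_{1/n}x\|-n^{-1/2}\big|.
$$
Also $\|D_n\|^{-1}\le\|D_{1/n}x\|\le\|D_{1/n}\|$. It remains to fix $n$ with
$\|D_n\|<n^{1/2}$ if $p_X>2$, or with $\|D_{1/n}\|<n^{-1/2}$ if $q_X<2$.

(2) Let $K^{-1}\|f\|\le\|f\|_{w,p}\le K\|f\|$, and suppose that $\nu_X=0$.
Fix $n$, put $R=n2^n$, and take a unit vector $x$ with $\nu(x)\le1/(2R^2)$.
Round the nonzero values of $|x|$ down to integer powers of $R$. The
resulting function $y$ satisfies $\|y\|\ge1/R$.

Let $\mathcal C$ be the set of positive non-increasing functions $\xi$ with
$\sup\xi\le R\inf\xi$. If $\xi\in\mathcal C$ and $\sup\xi=1$, then the pair
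$\|\xi\|_2\,y$, $y\otimes\xi$ is admissible for $x$. Therefore
$$
\big|\|y\otimes\xi\|-\|\xi\|_2\|y\|\big|\le\frac1{2R^2}
\le\frac12\|\xi\|_2\|y\| .
$$
By homogeneity, $\Phi(\xi)=\|y\otimes\xi\|_{w,p}^p/\|y\|^p$ satisfies
\begin{equation}\label{Phi}
(2K)^{-p}\|\xi\|_2^p\le\Phi(\xi)\le(2K)^p\|\xi\|_2^p
\qquad(\xi\in\mathcal C).
\end{equation}

The functions $\xi_j=\max(2^j\chi_{[0,4^{-j}]},1/n)$, $1\le j\le n$, and
$\xi=(\sum_j\xi_j^p)^{1/p}$ belong to $\mathcal C$. By Lemma~\ref{order},
$\Phi(\xi)=\sum_j\Phi(\xi_j)$. Clearly $1\le\|\xi_j\|_2\le2$. The function
$\zeta=\max_j2^j\chi_{[0,4^{-j}]}$ satisfies $\zeta\le\xi\le1+2\zeta$ and
$3n/4\le\|\zeta\|_2^2\le n$. So $\sqrt n/2\le\|\xi\|_2\le3\sqrt n$. By
\eqref{Phi}, the ratio $n^{p/2}/n$ lies between two positive constants that
depend only on $K$ and $p$. Since $n$ is arbitrary, this contradicts
$p\ne2$.
\end{proof}

In particular, conditions (a)--(d) hold for all the classical spaces
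$L_{r,q}$ with $1<r<\infty$, $1\le q<\infty$ and $(r,q)\ne(2,2)$, under any
equivalent r.i.\ norm.

We finish with Orlicz spaces. Let $M$ be convex and strictly increasing on
$[0,\infty)$, with $M(0)=0$, $M(1)=1$ and $M(2u)\le CM(u)$ for $u\ge1$. We
give the separable space $L_M$ the Luxemburg norm, so that $\|x\|=1$ if and
only if $\int M(|x|)\,d\mu=1$. Write $M_a(u)=M(au)/M(a)$.

\begin{theorem}\label{orlicz}
Let $X=L_M$. If there are numbers $a_n\to\infty$ such that
\begin{equation}\label{square}
M_{a_n}(u)\to u^2\quad\text{for all }u\ge0,
\end{equation}
then $k_X=\inf_B\|I-A_B\|=1$. Otherwise $\nu_X>0$, and so $k_X>1$.
\end{theorem}

\begin{proof}
Assume \eqref{square}. By monotonicity, the convergence is uniform on bounded
intervals. Fix $\e\in(0,1)$. We claim that for large $n$, and for all scalars
$\zeta$ and $b$ with $|b|\le1$,
\begin{equation}\label{point}
M_{a_n}\Big(\frac{|\zeta-b|}{1+\e}\Big)
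\le M_{a_n}(|\zeta|)-2\re\big(\bar b(\zeta-b)\big)+\e .
\end{equation}
Put $L=32/\e$. For $|\zeta|\le L$, the claim follows from uniform convergence
and the inequality $|\zeta-b|^2\le|\zeta|^2-2\re(\bar b(\zeta-b))$. For
$|\zeta|>L$ we have $|\zeta-b|/(1+\e)\le(1-\e/4)|\zeta|$, so the left side of
\eqref{point} is at most $(1-\e/4)M_{a_n}(|\zeta|)$. Once
$M_{a_n}(L)\ge L^2/2$, convexity also gives
$$
\frac\e4M_{a_n}(|\zeta|)\ge\frac{\e L}8|\zeta|=4|\zeta|\ge2|\zeta-b| .
$$
This proves the claim.

Let $\mu(B)=1/M(a_n)$ and $\|f\|\le1$. By Jensen's inequality, the mean value
$b$ of $f/a_n$ over $B$ satisfies $|b|\le1$. Averaging \eqref{point} over $B$
with $\zeta=f/a_n$, we obtain
$$
\int_BM\Big(\frac{|f-A_Bf|}{1+\e}\Big)\,d\mu\le\int_BM(|f|)\,d\mu+\e .
$$
Off $B$ we have $f-A_Bf=f$. Hence $\|I-A_B\|\le(1+\e)^2$.

Now assume that \eqref{square} holds for no sequence $a_n\to\infty$. Then
there is $K\ge1$ such that
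\begin{equation}\label{far}
\sup_{0\le b\le K}|M_a(b)-b^2|>1/K\qquad\text{for all }a\ge1/2 .
\end{equation}
Indeed, otherwise \eqref{square} would hold for some sequence $a_n\ge1/2$,
which must be bounded. Passing to a limit point would give $M(u)=u^2$,
contrary to the assumption. Let $b(a)$ be the first rational number in
$[0,K]$, in a fixed enumeration, that witnesses \eqref{far}. This is a Borel
function of $a$.

Let $\|x\|=1$ and $\gamma=1/(2K^2)$. For each $t$ with $a=|x(t)|\ge1/2$, put
$b=b(a)$ and consider the following two functions of $s\in[0,\frac12]$:
$$
ab\,\chi_{[0,\gamma]}\qquad\text{and}\qquad a\,\chi_{[0,\gamma b^2]}.
$$
Their squares have equal integrals. The integrals of their compositions with
$M$ are $\gamma M(a)M_a(b)$ and $\gamma M(a)b^2$. These differ by at least
$\gamma M(a)/K$, and the smaller is at most $M(a)/2$. On $[0,\frac12]$, let
$G_0(t,\cdot)$ be the function with the smaller integral, and let
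$G_1(t,\cdot)$ be the other. If $|x(t)|<1/2$, let both vanish there. For
$s>1/2$, give $G_0$ and $G_1$ a common constant value, chosen so that
$\iint M(G_0)=1$.

Since $\int_{\{|x|\ge1/2\}}M(|x|)\,d\mu\ge1-M(1/2)\ge1/2$, we have
$$
\|G_0\|=1,\qquad|G_1-G_0|\le K|x|,\qquad\iint M(G_1)\ge1+\frac1{4K^3}.
$$
If $U\ge0$, $\|U\|\le1$ and $0\le\e\le1$, then by convexity
$$
\iint M((1+\e)U)\le\iint M(U)+\e\iint M(2U)\le1+2C\e .
$$
Hence $\|G_1\|\ge1+1/(8CK^3)$. After division by $1+K$, the pair $G_0,G_1$
is admissible for $x$. Thus $\nu_X\ge1/(8CK^3(1+K))>0$.
\end{proof}

\end{document}
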